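\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Normalized Ricci flows with slowly decaying pinching]{Normalized Ricci flows with slowly decaying Ricci pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized Ricci flow of non-degenerate, almost Einstein metrics. On an asymptotically hyperbolic manifold of dimension $n\geq 3$, we show that the flow converges to a conformally compact Einstein metric if the Ricci pinching curvature is small and decays at any exponential rate $\gamma>0$. The threshold depends only on $n$, $\gamma$, the local geometry, the non-degeneracy and the Weyl energy. This removes the restrictions on $n$ and $\gamma$ in a theorem of Qing, Shi and Wu. We then show that, for $n\geq4$, the resulting estimate holds uniformly in the Weyl energy, for every positive non-degeneracy, exactly when $\gamma\geq\frac{n-1}2$. The counterexamples are obtained by gluing critical AdS-Schwarzschild metrics along a tree.
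\end{abstract}

\maketitle

\section{Introduction}

Conformally compact Einstein (CCE) metrics entered conformal geometry through the work of Fefferman and Graham \cite{FG}, and they are the bulk geometries of the AdS/CFT correspondence. The classical existence theorems \cite{GL} \cite{Bi} \cite{Lee} perturb a metric which is already Einstein. Qing, Shi and Wu \cite{QSW} found that the Ricci flow produces CCE metrics from data which are only almost Einstein, provided that the error decays fast enough at infinity. In this paper we ask how much decay is needed.

The Ricci pinching curvature of a metric $g$ on $\cM^n$ is $h_g=Ric_g+(n-1)g$, and the normalized Ricci flow (NRF) is
\begin{equation}\label{NRF}
\partial_tg=-2h_{g(t)},\qquad g(0)=g_0.
\end{equation}
Let $L=\Delta_L+2(n-1)$, where $\Delta_L$ is the Lichnerowicz Laplacian on symmetric $2$-tensors. The non-degeneracy $\lambda(g)$ is the bottom of the $L^2$ spectrum of $L$. In the terminology of \cite{QSW}, a complete metric satisfies the condition $B(k_0,v_0,\lambda_0)$ if
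$$
|Rm|\leq k_0,\qquad \vol B(x,1)\geq v_0\ \text{ for all }x,\qquad \lambda(g)\geq\lambda_0,
$$
and it is $\epsilon$-Einstein of order $\gamma$ if $|h_g|\leq\epsilon\,\re^{-\gamma d(\cdot,x_0)}$ for some point $x_0$.

The main result of \cite{QSW} (Theorem 1.3 there) concerns an asymptotically hyperbolic metric with these two properties, with bounded $\nabla Rm$, and with $\nabla h$ decaying at the same rate as $h$. It says that for small $\epsilon$ the NRF converges exponentially to a CCE metric with the same conformal infinity, as long as
\begin{equation}\label{old range}
n\geq5,\quad \gamma>2,\quad \gamma>\tfrac{n-1}2-\sqrt{\lambda_0},\quad
\big|\gamma-\tfrac{n-1}2\big|<\sqrt{\tfrac{(n-1)^2}4-2}.
\end{equation}
As in the theorem of Ye \cite{Ye} on closed manifolds, no Einstein metric is given in advance.

Slower decay has been treated near a fixed Einstein metric. On hyperbolic space, Li and Yin \cite{LY} allow every $\gamma>0$, and Bamler \cite{Bam} allows perturbations which are small in $L^p\cap L^\infty$ for some $p<\infty$; see also \cite{SSS} \cite{BGIM}. The stability of a given CCE metric is studied in \cite{HJS} \cite{KY}. Under negative sectional curvature, thresholds independent of the manifold have been obtained by elliptic methods in \cite{HJ} \cite{Ja}.

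Our first theorem needs neither a background metric nor a sign on the curvature. It says that the non-degeneracy only has to overcome the volume growth of the region where the Weyl tensor $W$ is not small.

\begin{theo}\label{main1}
Let $n\geq3$, let $k_0,v_0,\lambda_0,C_0$ be positive, and let $\alpha\geq0$, $1\leq q<\infty$ and $2\leq p<\infty$ satisfy
$$
\alpha\Big(\frac12-\frac1p\Big)<\sqrt{\lambda_0}.
$$
There are $\epsilon_0,\mu,C>0$, depending only on these numbers, with the following property. Suppose that $(\cM^n,g_0)$ is complete and
\begin{enumerate}[(1)]
\item $g_0$ satisfies the condition $B(k_0,v_0,\lambda_0)$;
\item $\int_\cM|W|^q\re^{-\alpha d(x,\cdot)}dv\leq C_0$ for all $x\in\cM$;
\item $\|h_{g_0}\|_{L^\infty}+\|h_{g_0}\|_{L^p}\leq\epsilon\leq\epsilon_0$.
\end{enumerate}
Then the NRF starting from $g_0$ exists for all time, satisfies
\begin{equation}\label{decay}
\sup_\cM|h_{g(t)}|\leq C\epsilon\,\re^{-\mu t},
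\end{equation}
and converges smoothly and exponentially to an Einstein metric $g_\infty$ with $\lambda(g_\infty)\geq\lambda_0-C\epsilon$.
\end{theo}

By Bishop's inequality, (2) is automatic for $\alpha>n-1$ when $\epsilon_0$ is small. The choices $p=2$ and $p=\max\{2,\alpha/\gamma\}$, $\gamma>0$, give Theorems 1.1 and 1.2 of \cite{QSW} without the bound on $\nabla Rm$. When $\alpha=0$, every finite $p$ is allowed.

Now let $\cM$ be the interior of a compact manifold with boundary, and let $\rho$ be a defining function of the boundary. A metric $g$ is conformally compact of regularity $C^l$, $l\geq0$, if $\rho^2g$ extends to a $C^l$ metric. It is asymptotically hyperbolic (AH) if in addition $|d\rho|_{\rho^2g}=1$ on the boundary. When $l\geq2$, the Weyl energy $\int|W|^{n/2}dv$ is finite by conformal invariance.

\begin{theo}\label{main2}
Let $n\geq3$ and let $k_0,v_0,\lambda_0,C_0$ and $\gamma$ be any positive numbers. There are $\epsilon_0,\mu,C>0$, depending only on these numbers, with the following property. Let $g_0$ be an AH metric of regularity $C^2$ such that
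\begin{enumerate}[(1)]
\item $g_0$ satisfies the condition $B(k_0,v_0,\lambda_0)$;
\item $\int_\cM|W|^{n/2}dv\leq C_0$;
\item $g_0$ is $\epsilon$-Einstein of order $\gamma$, with $\epsilon\leq\epsilon_0$.
\end{enumerate}
Then the NRF exists for all time, satisfies \eqref{decay}, and converges to a CCE metric $g_\infty$ of regularity $C^0$ with the same conformal infinity as $g_0$. Moreover:
\begin{enumerate}[(a)]
\item If $|h_{g_0}|=O(\rho^\sigma)$ with $0<\sigma<n-1$, then $|g_\infty-g_0|_{g_0}=O(\rho^\sigma)$.
\item If $n\geq4$, $\nabla Rm_{g_0}$ is bounded, and $|h_{g_0}|+|\nabla h_{g_0}|=O(\rho^\sigma)$ for some $\sigma>2$, then all $g(t)$ and $g_\infty$ are AH of regularity $C^2$.
\item If $\gamma>\frac{n-1}2-\sqrt{\lambda_0}$, then $\epsilon_0,\mu,C$ do not depend on $C_0$.
\end{enumerate}
\end{theo}

Parts (b) and (c) contain Theorem 1.3 of \cite{QSW} and extend it to dimension four. No smallness is asked of the bounds in (a) and (b).

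The statement one would like best is Theorem \ref{main2} for all $\gamma>0$ without hypothesis (2). By (c) it is true, for every $\lambda_0$, when $\gamma\geq\frac{n-1}2$. It is false for every smaller $\gamma$.

\begin{theo}\label{main3}
Let $n\geq4$ and $0<\gamma<\frac{n-1}2$. There are positive numbers $k_0,k_1,v_0,\lambda_0,\delta_0$ with the following property. For every $\epsilon>0$ there are complete manifolds $(\cM^n,g_0)$ which satisfy $B(k_0,v_0,\lambda_0)$ and
$$
|\nabla Rm|\leq k_1,\qquad |h|+|\nabla h|\leq\epsilon\,\re^{-\gamma d(\cdot,x_0)},
$$
of each of the following two kinds:
\begin{enumerate}[(1)]
\item $g_0$ is AH of regularity $C^2$, and $\sup_\cM|h_{g(t)}|\geq\delta_0$ at some time $t$;
\item the NRF exists for all time and $\inf_{t\geq0}\sup_\cM|h_{g(t)}|>0$.
\end{enumerate}
\end{theo}

Thus some relation between $\gamma$ and $\lambda_0$ in \eqref{old range} is unavoidable for the estimate \eqref{decay}, and its limit $\frac{n-1}2$ as $\lambda_0\to0$ is optimal. Likewise, for $n\geq4$, Theorem \ref{main1} without (2) holds for all $\lambda_0$ exactly when $p=2$. Two points are left open. We do not determine the optimal $\gamma$ for a fixed $\lambda_0$. Also, the non-convergent examples in (2) are not conformally compact; for the examples in (1) we prove that the pinching is lost, but we do not know whether the flow later becomes singular or converges.

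The paper is arranged as follows. Section 2 contains linear estimates, based on the weighted $L^2$ method of \cite{LY} \cite{QSW}. In Section 3 we prove Theorem \ref{main1} by splitting $h$ according to the first time it meets the region where $W$ is not small. Away from that region we interpolate between $L^2$ and $L^\infty$, in the spirit of \cite{Bam}. Section 4 proves Theorem \ref{main2}. In Section 5 we use the boundary connected sums of Mazzeo and Pacard \cite{MP} to build CCE metrics on which $L$ imitates the Laplacian of a tree. The point is that the $L^p$ spectrum of a tree depends on $p$, as that of hyperbolic space does \cite{DST}. Theorem \ref{main3} follows in Section 6. The appendix supplies the spectral facts about AdS-Schwarzschild metrics.

\section{Linear estimates along NRF}

From now on $m=n-1$, all metrics are smooth in the interior, and $(\cdot,\cdot)$ is the $L^2$ inner product. The NRF is the complete solution of bounded curvature given by \cite{Shi}, which is unique by \cite{CZ}. With $(\mathring Ru)_{ab}=R_{acbd}u^{cd}$ we have
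$$
Lu=-\Delta u-2\mathring Ru+h\circ u+u\circ h .
$$
Along the NRF, $h$ solves the linear equation
\begin{equation}\label{linear}
\partial_tu=-L_{g(t)}u,
\end{equation}
and every solution of \eqref{linear} satisfies
\begin{equation}\label{norm}
(\partial_t-\Delta)|u|^2=-2|\nabla u|^2+4\langle\mathring Ru,u\rangle
\end{equation}
(see Appendix B of \cite{QSW}). The first lemma is the reason why no bound on $\nabla Rm$ is needed.

\begin{lemm}\label{C1}
Let $g,g'$ be complete metrics with $|Rm|\leq K$ and $\lambda(g)\geq\lambda_0>0$. If $|g'-g|+|\Gamma'-\Gamma|\leq\delta$ and $\delta$ is small, then $\lambda(g')\geq\lambda_0-C(n,K,\lambda_0)\delta$.
\end{lemm}

\begin{proof}
Put $A=\Gamma'-\Gamma$. The curvature tensors differ by terms of the form $\nabla A+A*A$. Integrating $\nabla A$ by parts gives, for compactly supported $u$,
$$
|(L_{g'}u,u)_{g'}-(L_gu,u)_g|\leq C\delta\|u\|_{H^1}^2\leq C\delta\big((L_gu,u)_g+\|u\|_{L^2}^2\big).
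$$
The lemma follows.
\end{proof}

Let $g_0$ satisfy $B(k_0,v_0,\lambda_0)$. Fix $t_0=t_0(n,k_0)\in(0,1]$ such that the NRF exists on $[0,t_0]$ with $|Rm|\leq2k_0$.

\begin{defi}
Let $T\geq t_0$ and $\delta\leq1$. The NRF is $\delta$-small on $[0,T]$ if $|Rm|\leq3k_0$ there and
$$
\sup_{[0,T]}\|h\|_{L^\infty}+\int_0^T\|h\|_{L^\infty}dt\leq\delta .
$$
\end{defi}

Suppose this holds, and let $\cU(t,s)$ be the solution operator of \eqref{linear}. All constants below are independent of $T$. By \eqref{norm}, the norm of $\cU(t,s)$ on $L^p$, $2\leq p\leq\infty$, is at most $\re^{C(t-s)}$. Shi's estimates $|\nabla^lRm|\leq C_l\min\{t,1\}^{-l/2}$ and the usual Bernstein argument give, for bounded solutions,
\begin{equation}\label{bernstein}
\|\nabla^lu(t)\|_{L^\infty}\leq C_l(t-s)^{-l/2}\|u(s)\|_{L^\infty},\qquad0<t-s\leq1 .
\end{equation}
Hence $\int_0^T\|\nabla h\|_{L^\infty}dt$ and $\int_{t_0}^T\|\nabla^2h\|_{L^\infty}dt$ are at most $C\delta$. We integrate the variations of $g$, $\Gamma$ and $Rm$ and use Lemma \ref{C1}. For small $\delta$ this gives
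\begin{equation}\label{persist}
\begin{gathered}
|g(t)-g_0|+|\Gamma(t)-\Gamma(0)|\leq C\delta,\\
|Rm_{g(t)}|\leq2k_0+C\delta,\qquad\lambda(g(t))\geq\lambda_0-C\delta .
\end{gathered}
\end{equation}
Distances and $L^p$ norms may therefore be taken with respect to $g_0$.

\begin{lemm}\label{agmon}
Let $\beta\geq0$ and let the NRF be $\delta$-small, with $\delta$ small. Then
\begin{equation}\label{L2}
\|\cU(t,s)f\|_{L^2}\leq C\re^{-(\lambda_0-C\delta)(t-s)}\|f\|_{L^2},
\end{equation}
and for $t\geq s+1$ and $x\in\cM$,
\begin{equation}\label{pointwise}
|\cU(t,s)f|(x)\leq C\re^{-(\lambda_0-\beta^2-C\delta)(t-s)}\|\re^{-\beta d(x,\cdot)}f\|_{L^2}.
\end{equation}
Here $C$ depends only on $n,k_0,v_0,\lambda_0,\beta$.
\end{lemm}

\begin{proof}
By approximation we may assume that $f$ has compact support. Put $u=\cU(t,s)f$, $\phi=\beta d(x,\cdot)$ and $J=\int\re^{-2\phi}|u|^2dv_{g(t)}$. We have
$$
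(Lu,\re^{-2\phi}u)=\big(L(\re^{-\phi}u),\re^{-\phi}u\big)-\int|\nabla\phi|^2\re^{-2\phi}|u|^2 .
$$
So \eqref{persist} gives $J'\leq-2(\lambda_0-\beta^2-C\delta)J$. For $\beta=0$ this is \eqref{L2}. The curvature and volume bounds control the local Sobolev constant. Thus Moser iteration in \eqref{norm} gives $|u|^2(x,t)\leq C\int_{t-1}^t\int_{B(x,1)}|u|^2$, and \eqref{pointwise} follows.
\end{proof}

On hyperbolic space, symmetry turns this into a sharp weighted bound. We use the upper half-space model, with height $y_n$, and the fact that $\lambda(\HH^n)\geq m^2/4$ for $n\geq3$ \cite{De}.

\begin{lemm}\label{hyperbolic}
Let $0\leq\sigma\leq m$ and $\tau>0$. If $|f|\leq y_n^\sigma$ on $\HH^n$, then
$$
|\re^{-tL}f|\leq C_{\tau}\re^{(\tau-\sigma(m-\sigma))t}y_n^\sigma\qquad\text{for }t\geq1,
$$
where $C_\tau$ depends only on $n,\sigma,\tau$.
\end{lemm}

\begin{proof}
It suffices to work at the point $o=(0,1)$. The norm of the kernel of $\re^{-tL}$ at $(o,y)$ is a function $k_t(r)$ of $r=d(o,y)$. By \eqref{pointwise} with $\delta=0$ and duality,
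$$
\int_0^\infty k_t(r)^2\re^{2\beta r}\sinh^mr\,dr\leq C\re^{2(\beta^2-m^2/4)t}.
$$
The mean of $y_n^\sigma$ over the sphere of radius $r$ is a spherical function, and is at most $C(1+r)\re^{(|\sigma-m/2|-m/2)r}$. Apply the Cauchy--Schwarz inequality in $r$, with $\beta^2=(\sigma-m/2)^2+\tau$.
\end{proof}

By the maximum principle, a solution of \eqref{linear} on $\HH^n$ with at most exponential growth is determined by its initial value. So the lemma applies to all such solutions.

\section{Global existence and convergence}

For $R\geq1$ put
$$
\Omega_R=\Big\{x\in\cM:\ \int_{B(x,R)}|W_{g_0}|^qdv>R^{-1}\Big\}.
$$
Outside $\Omega_R$ the operator $\cU$ behaves as it does on hyperbolic space.

\begin{lemm}\label{good}
Given $\tau>0$ and $T_1\geq2$, there are $R$ and $\delta$, depending only on $\tau,T_1,n,q,k_0,v_0,\lambda_0$, with the following property. If the NRF is $\delta$-small on $[0,s+T_1]$, where $s\geq t_0$, then
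$$
|\cU(s+T_1,s)f|\leq2C_\tau\re^{\tau T_1}\|f\|_{L^\infty}\qquad\text{on }\cM\setminus\Omega_R .
$$
\end{lemm}

\begin{proof}
Otherwise there are flows $g_j$, times $s_j$, points $x_j$ and tensors $f_j$ with $\|f_j\|_{L^\infty}=1$ that violate the estimate for $R=1/\delta=j$. The metrics $g_j(s_j+t)$, $0\leq t\leq T_1$, have uniform bounds on all derivatives of the curvature and on the injectivity radius. So a subsequence, pointed at $x_j$, converges smoothly to a complete metric which does not depend on $t$.

By \eqref{persist}, the metrics $g_j(0)$ converge to the same limit in $C^1_{loc}$. Hence their curvature tensors converge as distributions. Their tensors $W$ and $h$ tend to zero in $L^1_{loc}$, so the limit has constant curvature $-1$.

By \eqref{bernstein}, the solutions $\cU(s_j+t,s_j)f_j$ subconverge on $0<t\leq T_1$ to a solution $u$ of \eqref{linear} with $|u(t)|\leq\re^{Ct}$. Lift $u$ to $\HH^n$ and apply Lemma \ref{hyperbolic} with $\sigma=0$, from initial times tending to $0$. This gives $|u(T_1)|\leq C_\tau\re^{\tau T_1}$, a contradiction.
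\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We first prove \eqref{decay} on any interval $[0,T]$ on which the flow is $\delta$-small, for a suitable fixed $\delta$.

Put $\tau=\lambda_0/(2p)$ and $t_l=t_0+lT_1$. Let $R$, $\delta$ and $\Omega=\Omega_R$ be given by Lemma \ref{good}. For small $\delta$, the operator $1_{\cM\setminus\Omega}\,\cU(t_l,t_{l-1})$ has norm at most $C\re^{-\lambda_0T_1/2}$ on $L^2$ and at most $C\re^{\tau T_1}$ on $L^\infty$, with $C$ independent of $T_1$. By the Riesz--Thorin theorem, its norm on $L^p$ is at most $C\re^{-\lambda_0T_1/(2p)}$. Fix $T_1$ so that this is at most $\frac12$. This also fixes $R$. Hypothesis (2) and Fubini's theorem now give, for every $x$,
\begin{equation}\label{bad}
\int_\Omega\re^{-\alpha d(x,\cdot)}dv\leq R\,\re^{\alpha R}C_0\sup_y\vol B(y,R)\leq C .
\end{equation}

Define $u_0=h(t_0)$ and
$$
u_l=1_{\cM\setminus\Omega}\,\cU(t_l,t_{l-1})u_{l-1},\qquad f_l=1_{\Omega}\,\cU(t_l,t_{l-1})u_{l-1}.
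$$
Then $\|u_l\|_{L^p}+\|f_l\|_{L^p}\leq C2^{-l}\epsilon$, and by induction
\begin{equation}\label{split}
h(t)=\cU(t,t_l)u_l+\sum_{j=1}^l\cU(t,t_j)f_j\qquad\text{for }t\geq t_l .
\end{equation}
Let $\beta=\alpha(\frac12-\frac1p)$, and decrease $\delta$ so that $\mu_1=\lambda_0-\beta^2-C\delta>0$. Since $f_j$ is supported in $\Omega$, H\"older's inequality and \eqref{bad} give $\|\re^{-\beta d(x,\cdot)}f_j\|_{L^2}\leq C\|f_j\|_{L^p}$. Take $t\in[t_{l+1},t_{l+2}]$. We bound the first term of \eqref{split} by Moser iteration and the others by \eqref{pointwise}, and obtain
$$
\|h(t)\|_{L^\infty}\leq C\epsilon\Big(2^{-l}+\sum_{j=1}^l2^{-j}\re^{-\mu_1(l-j)T_1}\Big)\leq C\epsilon\,\re^{-\mu t}.
$$
For $t\leq t_1$ the same bound follows from the maximum principle.

Now let $\epsilon_0$ be small. The flow is $\delta$-small on $[0,t_0]$. If it is $\delta$-small on $[0,T]$, we have just shown that it is $C\epsilon$-small there, so $|Rm|\leq2k_0+C\epsilon$ by \eqref{persist}. It therefore extends as a $\delta$-small flow for a definite further time. Thus it exists for all time and satisfies \eqref{decay}. Smooth convergence follows from \eqref{bernstein}, and the bound on $\lambda(g_\infty)$ from \eqref{persist}.
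\end{proof}

\section{Conformal compactness along NRF}

We now recover the spatial decay of $h$, uniformly in time, for the whole interval of rates $(0,m)$. The constants in the next lemma may depend on $g_0$.

\begin{lemm}\label{weighted}
Let $g_0$ be an AH metric of regularity $C^2$ to which Theorem \ref{main1} applies. If $|h_{g_0}|=O(\rho^\sigma)$ with $0<\sigma<m$, then there is $\mu'>0$ such that
$$
|\nabla^lh(t)|\leq C_l\re^{-\mu't}\rho^\sigma\qquad\text{for }t\geq1,\ l\geq0 .
$$
For $l=0$ this holds for all $t\geq0$.
\end{lemm}

\begin{proof}
Put $N(t)=\sup\rho^{-\sigma}|h(t)|$. By \eqref{persist}, $\nabla\log\rho$ and $\nabla^2\log\rho$ are bounded uniformly in $t$. The maximum principle, with barriers $\re^{Ct}\rho^{2\sigma}$ in \eqref{norm} and in the Bernstein argument, gives $N(t)\leq\re^{C(t-s)}N(s)$ and
\begin{equation}\label{wb}
|\nabla^lh(t)|\leq C_l(t-s)^{-l/2}N(s)\rho^\sigma,\qquad0<t-s\leq1 .
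\end{equation}
In particular $|h|+|\nabla h|$ tends to zero at spatial infinity for each $t>0$. Its supremum is integrable in time by \eqref{decay} and \eqref{bernstein}. By dominated convergence,
\begin{equation}\label{uniform}
\sup_{t\geq0}\big(|g(t)-g_0|+|\Gamma(t)-\Gamma(0)|\big)\to0\qquad\text{as }\rho\to0 .
\end{equation}

Choose $\tau$ and $T_2\geq2$ with $C_\tau\re^{(\tau-\sigma(m-\sigma))T_2}\leq\frac14$. We claim that there is $\rho_1>0$ such that
$$
\rho^{-\sigma}|h(s+T_2)|\leq\tfrac12N(s)\qquad\text{on }\{\rho\leq\rho_1\},\text{ for all }s\geq1 .
$$
If not, take violating times $s_j$ and points $x_j$ with $\rho(x_j)\to0$. Dilate boundary coordinates around $x_j$ by $1/\rho(x_j)$. After a linear change of coordinates, $g_0$ converges in $C^1_{loc}$ to the metric of $\HH^n$, and $\rho/\rho(x_j)$ converges to $y_n$. By \eqref{uniform} the metrics $g(s_j+t)$ have the same limit. By Shi's estimates this convergence is smooth modulo diffeomorphisms. By \eqref{wb}, the tensors $h(s_j+t)/(N(s_j)\rho(x_j)^\sigma)$ subconverge on $\HH^n\times(0,T_2]$ to a solution $u$ of \eqref{linear}. It satisfies $|u(t)|\leq\re^{Ct}y_n^\sigma$ and $|u(o,T_2)|\geq\frac12$, which contradicts Lemma \ref{hyperbolic}.

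The claim and \eqref{decay} give $N(s+T_2)\leq\max\{\frac12N(s),C\re^{-\mu s}\}$. So $N$ decays exponentially, and \eqref{wb} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix any $\alpha'>m$. For small $\epsilon_0$, Bishop's inequality gives $\int\re^{-\alpha'd(x,\cdot)}dv\leq C(n,\alpha')$ for all $x$. So $\|h_{g_0}\|_{L^p}\leq C\epsilon$ for any fixed $p>m/\gamma$. Apply Theorem \ref{main1} with such a $p\geq2$, with $\alpha=0$ and $q=n/2$. This gives \eqref{decay} and the convergence.

In case (c) we choose $p\geq2$ with $\frac m2-\sqrt{\lambda_0}<\frac mp<\gamma$, and then $\alpha$ slightly larger than $m$. Hypothesis (2) of Theorem \ref{main1} then follows from $|Rm|\leq k_0$.

Integrating Lemma \ref{weighted} in time gives (a). Since $d(\cdot,x_0)\geq-\log\rho-C$, the assumption of (a) holds for some $\sigma>0$. Hence $\rho^2g_\infty$ extends continuously, with the same boundary values as $\rho^2g_0$.

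For (b) we may assume $2<\sigma<m$. Under its hypotheses, Lemma 4.3 of \cite{QSW} states that $|h|+|\nabla h|+\sqrt t\,|\nabla^2h|\leq C\rho^\sigma$ for $t\leq1$. Together with Lemma \ref{weighted} this gives
$$
\int_0^\infty\sup_\cM\rho^{-\sigma}\big(|h|+|\nabla h|+|\nabla^2h|\big)dt<\infty .
$$
Let $\nabla^0$ be the connection of $g_0$ and $A=\Gamma(t)-\Gamma(0)$. Then $|\partial_tA|\leq C|\nabla h|$ and $|\partial_t\nabla^0A|\leq C(|\nabla^2h|+|A||\nabla h|)$. So $g(t)-g_0$ and its first two $\nabla^0$-derivatives are $O(\rho^\sigma)$ for $0\leq t\leq\infty$. In boundary coordinates this says $|\partial^l(\rho^2g(t)-\rho^2g_0)|\leq C\rho^{\sigma-l}$ for $l\leq2$. Since $\sigma>2$, part (b) follows.
\end{proof}

\section{CCE metrics modeled on a tree}

Fix $n\geq4$ and $0<\gamma<m/2$. Choose numbers with
$$
\max\{\gamma,m/4\}<\gamma_1<\gamma_2,\qquad\max\{2,2\gamma_2\}<s_0<s<s_1<m,
$$
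and put $\theta=2^{-\gamma_2/s_0}$. Then $2^{-1/2}<\theta<2^{-1/4}$. This section proves the following theorem.

\begin{theo}\label{tree}
There are positive constants $k_0,v_0,\lambda_1,\mu,c,C_l$ and pointed CCE manifolds $(\cM_N,g_N,x_N)$, $N\geq1$, of regularity $C^2$, which satisfy $B(k_0,v_0,\lambda_1)$ and have the following property. For each $\zeta\in\mathbb C$ with $|\zeta|\leq\mu$ there are symmetric $2$-tensors $\Phi_N$, real if $\zeta$ is real, such that for all $l\geq0$:
\begin{enumerate}[(1)]
\item $|\nabla^l\Phi_N|\leq C_l\re^{-\gamma_1d(\cdot,x_N)}$, $\|\nabla^l\Phi_N\|_{L^4}\leq C_l$ and $\sup|\Phi_N|\geq c$;
\item $\|\nabla^l(L+\zeta)\Phi_N\|_{L^4}\to0$ as $N\to\infty$;
\item $|\nabla^l\Phi_N|=O(\rho^s)$ for each fixed $N$.
\end{enumerate}
\end{theo}

We use three standard facts. First, on an AH manifold with smooth compactification, $L$ is Fredholm of index zero from $H^2$ to $L^2$, and from $\rho^\sigma C^{2,1/2}$ to $\rho^\sigma C^{0,1/2}$ for $0<\sigma<m$ (Theorem C and Proposition D of \cite{Lee}).

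Second, if $\bar d$ is the distance of the compactification, then
\begin{equation}\label{distance}
\re^{-d(x,y)}\asymp\frac{\rho(x)\rho(y)}{(\rho(x)+\rho(y)+\bar d(x,y))^2}.
\end{equation}
This follows by comparing the normal form of the metric with warped products. It also holds on the upper half-space, with $\rho=y_n$. So these spaces are Gromov hyperbolic, and balls of radius $R$ have volume at most $C\re^{mR}$. Consequently
\begin{equation}\label{convolution}
\int\re^{-\sigma'd(x,y)}\re^{-\sigma d(y,z)}dv(y)\leq C\re^{-\sigma d(x,z)}\qquad\text{for }\tfrac m2<\sigma<\sigma' .
\end{equation}
Indeed, consider the points at distance about $l$ from the segment $[x,z]$ whose projection is at distance about $l'$ from $x$. They contribute at most $C\re^{-\sigma d(x,z)-(\sigma'-\sigma)l'-(\sigma+\sigma'-m)l}$.

Third, put $\cB u=-\operatorname{div}u+\frac12d\operatorname{tr}u$. At an Einstein metric the linearization $Dh$ of $h$ satisfies
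\begin{equation}\label{bianchi}
\begin{gathered}
2Dh(u)=Lu-\cL_{\cB u}g,\qquad\cB\circ Dh=0,\\
\cB\cL_Yg=(m-\Delta)Y,\qquad\cB L=(m-\Delta)\cB .
\end{gathered}
\end{equation}

\medskip
\noindent{\it The black holes.} Fix a smooth function $\chi$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. On $X=\RR^2\times\mathbb{RP}^{n-2}$ consider the metrics
$$
g_{a,b}=\frac{dr^2}V+\frac{(1+b\chi(r))^2}{\kappa(a)^2}\,V\,d\vartheta^2+r^2g_{\mathbb{RP}^{n-2}},\qquad r\geq a,\quad\vartheta\in\RR/2\pi\mathbb Z,
$$
where
$$
V=1+r^2-\mathsf M(a)r^{3-n},\quad\mathsf M(a)=a^{n-3}(1+a^2),\quad\kappa(a)=\frac{n-3}{2a}+\frac{ma}2 .
$$
The metric $g_a=g_{a,0}$ is the AdS-Schwarzschild metric. We use $a$ near the critical point $a_*=\sqrt{(n-3)/(n-1)}$ of $\kappa$, and $b$ near $0$. We take $\rho=1/r$ and call $\{r\leq3\}$ the core. Outside the core $g_{a,b}$ is locally isometric to $g_a$, so the tensor
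$$
e_a=2\,\partial_bh_{g_{a,b}}\big|_{b=0}
$$
is supported in the core. The parameter $b$ changes the conformal infinity. As in \cite{An} \cite{MP}, it will absorb a cokernel.

Let $\cE$ be the diagonal tensor with eigenvalues $0$, $1-\frac1m$ and $-\frac1m$ in the directions of $r$, $\vartheta$ and $\mathbb{RP}^{n-2}$. The following is proved in the appendix.

\begin{prop}\label{black hole}
For $a$ near $a_*$, the operator $P_a=L_{g_a}+(\cdot,e_a)e_a$ has a uniform positive lower bound. The tensor $\psi_a=P_a^{-1}e_a$ has the following properties.
\begin{enumerate}[(i)]
\item $(\psi_a,e_a)=1-\nu(a)$, and $\nu(a)/(a-a_*)$ has a nonzero limit as $a\to a_*$.
\item $\psi_a=\rho^m(A(a)\cE+O(\rho))$ with all derivatives, uniformly in $a$, where $A$ is continuous and $A(a_*)\neq0$.
\end{enumerate}
\end{prop}

We regard $e_a$ and $\psi_a$ as tensors on $(X,g_{a,b})$ by keeping their components in orthonormal frames. Outside the core we use $(1+b)\vartheta/\kappa$ as a local coordinate. Replacing $\mathsf M$ by $0$ then gives a hyperbolic metric $g^0$, with $g_{a,b}-g^0=O(\rho^m)$.

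Choose two disjoint boundary charts $\{|x|\leq1,\ x_n>0\}$ outside the core, labelled by $\iota=1,2$ and related by an isometry of $\mathbb{RP}^{n-2}$. We require that $g^0=x_n^{-2}|dx|^2$ and that $\partial_\vartheta$ is parallel to $\partial_{x_1}$ at $x=0$. On the upper half-space we write
$$
\cE=x_n^{-2}\Big(dx_1^2-\frac1m\big(dx_1^2+\dots+dx_m^2\big)\Big).
$$
Then $L(x_n^m\cE)=0$ on $\HH^n$. With one constant $A\neq0$, in both charts
\begin{equation}\label{chart}
\psi_a=x_n^m(A\cE+o(1))\qquad\text{as }x\to0,\ a\to a_* .
\end{equation}

\medskip
\noindent{\it The tree.} Its vertices are the words $i=(i_1,\dots,i_{|i|})$ in the letters $\pm1$, of length $|i|\leq N$. The root is the empty word $\emptyset$. Let $d(i,j)$ be the tree distance, $i\wedge j$ the longest common prefix, and $\cA$ the adjacency matrix. Put $\|c\|_\theta=\max_i\theta^{-|i|}|c_i|$, and use the same symbol for the operator norm. By Schur's test, $\|\cA\|_{\ell^2}\leq2\sqrt2$, and $\|T\|_{\ell^2}\leq\|T\|_\theta$ for real symmetric $T$. All constants below are independent of $N$.

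\begin{lemm}\label{shooting}
There is $\tau>0$ with the following property. For each complex matrix $\mathcal D$ with $\|\mathcal D\|_\theta\leq4\tau$, there is a vector $c$, real if $\mathcal D$ is real, such that
$$
c_\emptyset=1,\qquad\|c\|_\theta\leq C,\qquad\big((2\sqrt2-\cA+\mathcal D)c\big)_i=0\ \text{ for }|i|<N .
$$
\end{lemm}

\begin{proof}
We can solve $((2\sqrt2-\cA)c)_i=f_i$ for $|i|<N$, with $c_\emptyset$ prescribed, by giving both children of $i$ the value $\sqrt2c_i-\frac12c_{i^-}-\frac12f_i$. Here $i^-$ is the parent of $i$, and this term is omitted at the root. Along each branch this is a recurrence with the double root $2^{-1/2}<\theta$. So $\|c\|_\theta\leq C(|c_\emptyset|+\|f\|_\theta)$. For small $\tau$, a Neumann series solves the problem with $f=-\mathcal Dc$.
\end{proof}

\medskip
\noindent{\it The hubs.} Take two copies $\HH_1,\HH_2$ of the upper half-space. The first will couple the black holes along the edges of the tree. The second will bring them close to the base point. In $\HH_\iota$ put
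$$
\xi_i=\sum_{l=1}^{|i|}i_l\,\varrho_\iota^{\,l-1}\mathbf e_l\in\RR^m,\qquad r_i=\eta_\iota\varrho_\iota^{|i|},\qquad z_i=(\xi_i,r_i).
$$
We add a superscript $\iota$ when needed. For $\iota=1$, every $\mathbf e_l$ is the second coordinate vector, $\eta_1=\frac1{10}$, and $\varrho_1\leq\frac13$ will be small. For $\iota=2$, the $\mathbf e_l$ run cyclically through the $m$ coordinate vectors, $\varrho_2=2^{-1/s_0}$, and $\eta_2$ will be small.

Note that $\varrho_1<\frac12$ and $\varrho_2^m<\frac12$. Looking at the component along $\mathbf e_{|i\wedge j|+1}$, we find $|\xi_i-\xi_j|\asymp\varrho_\iota^{|i\wedge j|}$ for $i\neq j$. Hence, for small $\eta_2$,
\begin{equation}\label{separation}
|\xi_i-\xi_j|\geq2(r_i+r_j),\qquad\re^{-d(z_i,z_j)}\asymp\ell_{ij}:=\frac{r_ir_j}{|\xi_i-\xi_j|^2}\asymp\eta_\iota^2\varrho_\iota^{d(i,j)},
\end{equation}
with constants independent of $\varrho_1$ and $\eta_2$. For $\sigma>s_0$ we have $2\varrho_\iota^\sigma<1$. So for $\theta'\in\{\theta,1\}$,
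\begin{equation}\label{sum}
\sum_j\theta'^{\,|j|-|i|}\varrho_\iota^{\sigma d(i,j)}\leq\sum_{l,l'\geq0}2^l\theta'^{\,l-l'}\varrho_\iota^{\sigma(l+l')}<\infty .
\end{equation}

Let $\Upsilon_i(y)=r_i(y-\xi_i)/|y-\xi_i|^2$, which is an isometry of $\HH^n$, and define
$$
\cK_i=\Upsilon_i^*(x_n^m\cE),\qquad v_i=(\chi(|\Upsilon_i|)-1)\cK_i,\qquad f_i=Lv_i .
$$
The tensor $v_i$ and its derivatives are $O(\re^{-md(\cdot,z_i)})$, and $f_i$ is supported in $\{2\leq|\Upsilon_i|\leq3\}$. Put $T^\iota_{ii}=0$ and $T^\iota_{ij}=(f_i,v_j)=-(f_i,\cK_j)$ for $i\neq j$.

\begin{lemm}\label{coupling}
We can fix $\varrho_1$, $\eta_2$ and a number $t_*>0$ so that
$$
\|T^1+T^2-t_*\cA\|_\theta\leq\tfrac12\tau t_* .
$$
\end{lemm}

\begin{proof}
Use $x=\Upsilon_i(y)$ as coordinates and put $\xi=\Upsilon_i(\xi_j)$, so that $|\xi|\leq\frac12$. The map $\Upsilon_j\Upsilon_i^{-1}$ has the form
$$
x\mapsto\ell_{ij}\,O\frac{x-\xi}{|x-\xi|^2}+\xi',\qquad O\in O(m),\quad\xi'\in\RR^m .
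$$
Thus $|\cK_j|=|\cE|(\ell_{ij}x_n/|x-\xi|^2)^m$ and $|T^\iota_{ij}|\leq C(n)\ell_{ij}^m$.

For $\iota=1$ the map commutes with the reflection in $x_1$, so $O$ preserves $\cE$. Therefore $\cK_j=(\ell_{ij}x_n/|x-\xi|^2)^m\,\mathcal R^*\cE$, where $\mathcal R$ is the reflection of each tangent space along $x-\xi$. The vector field $Z=\langle\nabla\cK_i,\cK_j\rangle-\langle\cK_i,\nabla\cK_j\rangle$ is divergence free. Integration by parts gives $T^1_{ij}=\int\langle\nabla\chi(|x|),Z\rangle$, which is the outward flux of $Z$ through a large hemisphere. Since $|Z|\leq Cx_n^{2m}|x-\xi|^{-2m}$, this equals the upward flux through $\{x_n=1\}$. The tensor $\cE$ is parallel along vertical lines, and $\int\langle\cE,\cK_j\rangle dx_1\cdots dx_m$ is independent of $x_n$ by homogeneity. So
$$
T^1_{ij}=m\int_{\{x_n=1\}}\langle\cE,\cK_j\rangle\,dx_1\cdots dx_m=c_n\ell_{ij}^m .
$$
The mean of $\langle\cE,\mathcal R^*\cE\rangle$ over a horizontal sphere centered above $\xi$ is
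$$
|\cE|^2\Big(1-\frac{4\varsigma}m+\frac{8\varsigma^2}{m(m+2)}\Big),\qquad\varsigma=1-\frac{x_n^2}{|x-\xi|^2}.
$$
This is positive because $m\geq3$. Hence $c_n>0$.

For adjacent $i,j$ we have $\ell^1_{ij}=\varrho_1/100$. Put $t_*=c_n(\varrho_1/100)^m$. By \eqref{separation} and \eqref{sum}, $\|T^1-t_*\cA\|_\theta\leq C\varrho_1^{2m}$ and $\|T^2\|_\theta\leq C\eta_2^{2m}$. Choose first $\varrho_1$ and then $\eta_2$ small.
\end{proof}

\medskip
\noindent{\it The gluing.} Let $\varepsilon>0$ be small. For each vertex $i$ take parameters with $|a_i-a_*|\leq\varepsilon$ and $|b_i|\leq\varepsilon^m$. Let $X_i$ be a copy of $(X,g_{a_i,b_i})$ with the half-balls $\{|x|<\varepsilon\}$ removed from both charts, and let $e_i$ be the tensor $e_{a_i}$ on it. Remove all the half-balls $\{|y-\xi_i|<r_i\}$ from both hubs. Attach the chart $\iota$ of $X_i$ to $\HH_\iota$ by $x=\varepsilon\Upsilon^\iota_i(y)$. This defines $\cM_N$.

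Let $\bar g$ be the hyperbolic metric on the hubs, $g^0+\chi(|x|/\varepsilon)(g_{a_i,b_i}-g^0)$ in the charts, and $g_{a_i,b_i}$ on the rest of $X_i$. It is AH with smooth compactification. We identify the manifolds for different parameters by diffeomorphisms that preserve the charts, so that $\bar g$ is a smooth family on one manifold. Until further notice, constants are independent of $\varepsilon$, $N$ and the parameters, and $o(1)$ refers to $\varepsilon\to0$, uniformly in the rest.

Cover $\cM_N$ by the parts of the $X_i$ outside $\{|x|<\varepsilon^{2/3}\}$, and by the two hubs extended up to $|x|=\varepsilon^{1/3}$. On an extended hub, $\bar g$ is $o(1)$-close to the hyperbolic metric with all derivatives. For fixed $R$ and small $\varepsilon$, each ball of radius $R$ lies in one set of this cover. Using functions of $\log|x|/\log\varepsilon$, we get subordinate cutoffs $\phi_i$ and $\phi^\iota$ whose squares add up to $1$ and whose derivatives are $o(1)$.

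On $X_i$ let $\omega_i=\re^{-d(\cdot,\{z_i^1,z_i^2\})}$, with the distance of $(X,g_{a_i,b_i})$. The points $z_i^\iota$ have coordinates $x=(0,\varepsilon)$. By \eqref{distance},
\begin{equation}\label{omega}
\omega_i\asymp\frac{\varepsilon x_n}{|x|^2}\ \text{ in the charts},\qquad\omega_i\asymp\varepsilon\rho\ \text{ elsewhere},\qquad\rho\,\omega_i\leq C\varepsilon .
\end{equation}
Define a weight by
$$
w=\theta^{|i|}\omega_i^s\ \text{ on }X_i,\qquad w=\sum_j\theta^{|j|}\re^{-sd(\cdot,z_j)}\ \text{ on a hub},
$$
and define $w_1$ in the same way with $(\theta,s)$ replaced by $(1,s_1)$. We record two properties, which hold for both weights.

In the half-ball $\{|y-\xi_i|\leq r_i\}$ we have $d(y,z_j)=d(y,z_i)+d(z_i,z_j)+O(1)$, by \eqref{distance} and \eqref{separation}. So by \eqref{sum}, the two formulas for $w$ are comparable in the charts of $X_i$.

By \eqref{separation}, $i\mapsto z_i$ is a quasi-isometric embedding of the tree, so its image is quasi-convex. If $z_i$ is the point of the image nearest to $y$, then $d(y,z_j)\geq d(y,z_i)+d(z_i,z_j)-C$ for all $j$. Hence
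\begin{equation}\label{nearest}
w(y)\leq C\theta^{|i|}\re^{-sd(y,z_i)} .
\end{equation}
In particular $w_1\leq C$, and $\int w^4dv\leq C\sum_l(2\theta^4)^l\leq C$.

Let $C^l_w$ be the space with norm $\|u\|_{l,w}=\sup_xw(x)^{-1}\|u\|_{C^{l,1/2}(B(x,1))}$. For a metric $g$ put $P_g=L_g+\sum_i(\cdot,e_i)_g\,e_i$.

\begin{lemm}\label{inverse}
For small $\varepsilon$, the operator $P_{\bar g}$ has a uniform positive lower bound on $L^2$, and $P_{\bar g}:C^2_w\to C^0_w$ has a uniformly bounded inverse. The same holds with $w_1$ in place of $w$.
\end{lemm}

\begin{proof}
Summing over the cutoffs $\phi$ above, we have
$$
(P_{\bar g}u,u)=\sum_\phi(P_{\bar g}(\phi u),\phi u)-\sum_\phi\int|\nabla\phi|^2|u|^2 .
$$
The lower bound follows from Proposition \ref{black hole} and $\lambda(\HH^n)>0$.

For fixed $N$ and $\varepsilon$ we have $w\asymp\rho^s$, so $P_{\bar g}$ is Fredholm of index zero. By the Schauder estimates it remains to prove $\sup|u|/w\leq C\|P_{\bar g}u\|_{0,w}$. Suppose that along a sequence with $\varepsilon\to0$ we have $\sup|u|/w=1$ and $\|P_{\bar g}u\|_{0,w}\to0$. Choose points $x$ with $|u(x)|\geq w(x)/2$. A subsequence of the manifolds, pointed at $x$, converges to $(X,g_{a_*})$ or to $\HH^n$. The tensors $u/w(x)$ subconverge to a nonzero solution of $P_\infty u_\infty=0$, where $P_\infty$ is $P_{a_*}$ or $L$, respectively.

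Fix $s'\in(s_1,m)$. Apply \eqref{convolution} term by term, in a set of the cover that contains $B(x,R)$. This gives $\int_{B(x,R)}w\,\re^{-s'd(x,\cdot)}\leq Cw(x)$ for small $\varepsilon$, with $C$ independent of $R$. Therefore
$$
\int|u_\infty|\,\re^{-s'd(x_\infty,\cdot)}dv<\infty .
$$
The operator $P_\infty$ is positive, hence injective and so invertible on the spaces with weight $\rho^{s'}$. Thus every smooth compactly supported $f$ equals $P_\infty v$ for some $v$ with $|v|+|\nabla v|\leq C\re^{-s'd(x_\infty,\cdot)}$. We may now integrate by parts with cutoffs to get $(u_\infty,f)=(P_\infty u_\infty,v)=0$. So $u_\infty=0$, a contradiction. The proof for $w_1$ is the same.
\end{proof}

For $g=\bar g+u$ let $Y=g^{ab}(\Gamma_{ab}-\bar\Gamma_{ab})$ be the DeTurck vector field, and put $\mathcal F(u)=2h_g-\cL_Yg$. The linearization of $\mathcal F$ at $0$ is $L_{\bar g}$. Consider the equation
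\begin{equation}\label{gauged}
\mathcal F(u)+\sum_i\big((u,e_i)_{\bar g}-b_i\big)e_i=0 .
\end{equation}
Its value at $u=0$ is $O(b_i^2)$ on the cores, $O(x_n^m)=O(\varepsilon^m\omega_i^m)$ where $2\varepsilon\leq|x|\leq3\varepsilon$, and zero elsewhere. So this value is $O(\varepsilon^m)$ in $C^0_{w_1}$. Since $w_1\leq C$, the nonlinear terms satisfy the usual quadratic estimates. By Lemma \ref{inverse} and the contraction principle, \eqref{gauged} has a smooth solution $u$, depending continuously on the parameters, with
\begin{equation}\label{correction}
\|u\|_{2,w_1}\leq C\varepsilon^m,\qquad|(u,e_i)_{\bar g}|\leq C_*\varepsilon^{m+s_1}.
\end{equation}

From now on we restrict to $|b_i|\leq2C_*\varepsilon^{m+s_1}$, and we put $g=\bar g+u$ and $P=P_g$. The conclusions of Lemma \ref{inverse} hold for $P$, which is a small perturbation of $P_{\bar g}$. The low spectrum of $L_g$ is governed by the symmetric matrix
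$$
S_{ij}=(P^{-1}e_j,e_i).
$$
Let $S'$ be its off-diagonal part.

\begin{lemm}\label{matrix}
We have $S_{ii}=1-\nu(a_i)+O(\varepsilon^m)$ and
$$
\|S'-A^2\varepsilon^{2m}(T^1+T^2)\|_\theta=o(\varepsilon^{2m}).
$$
\end{lemm}

\begin{proof}
Let $\psi_i$ be the tensor $\psi_{a_i}$ on $X_i$, multiplied by $\chi(|x|/\varepsilon)$ in both charts. Put $F_i=P\psi_i-e_i$, which is supported in $X_i$. We claim that, in the local $C^{0,1/2}$ norms,
\begin{equation}\label{F}
F_i=A\varepsilon^m(f_i^1+f_i^2)+o(\varepsilon^m)\,\omega_i^s .
\end{equation}
Indeed $P_a\psi_a=e_a$, and by \eqref{chart} the commutator with the cutoffs gives the main term up to $o(\varepsilon^m)\omega_i^m$. The difference $g-g_{a_i,b_i}$ is $O(\varepsilon^m\omega_i^{s_1})$. By \eqref{omega} it contributes $O(\varepsilon^m\omega_i^{s_1}\rho^m)=O(\varepsilon^{m+s_1-s}\omega_i^s)$. The parameter $b_i$ contributes $O(\varepsilon^{m+s_1})$ on the core, where $\omega_i\asymp\varepsilon$. This proves \eqref{F}.

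Since $P^{-1}e_i=\psi_i-P^{-1}F_i$ and $P$ is self-adjoint,
$$
S_{ij}=(\psi_j,e_i)-(F_j,\psi_i)+(F_i,P^{-1}F_j).
$$
We have $\|\omega_i^s\|_{L^2}\leq C$ because $2s>m$. So $\|F_i\|_{L^2}\leq C\varepsilon^m$, and the formula for $S_{ii}$ follows. For $i\neq j$ the first two terms vanish.

Fix $i$ and a vector $c$ with $\|c\|_\theta\leq1$ and $c_i=0$. The tensor $v=\sum_\iota\phi^\iota\sum_jc_jv_j^\iota$ is bounded in $C^2_w$ and vanishes on the cores. The derivatives of $\phi^\iota$ are $o(1)$, and $g$ is $o(1)$-close to hyperbolic on its support. Hence $Pv=\sum_jc_j(f_j^1+f_j^2)+o(1)$ in $C^0_w$. By \eqref{F} and Lemma \ref{inverse},
$$
P^{-1}\sum_jc_jF_j=A\varepsilon^mv+o(\varepsilon^m)\qquad\text{in }C^2_w .
$$
Pairing with $F_i$ gives
$$
\sum_jS_{ij}c_j=A^2\varepsilon^{2m}\sum_j(T_{ij}^1+T_{ij}^2)c_j+o(\varepsilon^{2m})\,\theta^{|i|},
$$
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
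Put $\Lambda=A^2t_*\varepsilon^{2m}$. On the box $|a_i-a_*|\leq\varepsilon$, $|b_i|\leq2C_*\varepsilon^{m+s_1}$, consider the continuous functions
$$
b_i-(u,e_i)_{\bar g}\qquad\text{and}\qquad1-S_{ii}-(2\sqrt2+2\tau)\Lambda .
$$
By \eqref{correction}, the first has opposite signs on the two $b_i$-faces. By Lemma \ref{matrix} and Proposition \ref{black hole}(i), the second has opposite signs on the two $a_i$-faces. By the Poincar\'e--Miranda theorem, all these functions vanish at some point of the box. Let $g_N=g$ for these parameters.

Now \eqref{gauged} reads $\mathcal F(u)=0$, and the Bianchi identity gives $\Delta Y+Ric(Y)=0$. Since $Ric<0$ and $Y\to0$ at infinity, $Y=0$. So $g_N$ is Einstein. It is conformally compact of regularity $C^2$ because $s_1>2$. Its curvature and volume bounds are uniform by construction, and so are the bounds on all derivatives of its curvature, because it is Einstein.

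By Lemmas \ref{coupling} and \ref{matrix}, for small $\varepsilon$,
\begin{equation}\label{model}
\big\|\Lambda^{-1}(1-S)-(2\sqrt2+2\tau-\cA)\big\|_\theta\leq\tau .
\end{equation}
Hence $S\leq1-\tau\Lambda$ on $\ell^2$. With $Ec=\sum c_ie_i$ we have $S=E^*P^{-1}E$. So $EE^*\leq(1-\tau\Lambda)P$, and
$$
L=P-EE^*\geq\tau\Lambda P .
$$
We now fix a small $\varepsilon$ and let constants depend on it. We have shown that $\lambda(g_N)\geq\lambda_1>0$ for all $N$.

For small $|\zeta|$, the operator $P+\zeta$ is invertible on the spaces $C^l_w$. The matrix $S(\zeta)=E^*(P+\zeta)^{-1}E$ satisfies $\|S(\zeta)-S\|_\theta\leq C|\zeta|$. Choose $\mu$ with $C\mu\leq\tau\Lambda$. By \eqref{model} and Lemma \ref{shooting}, there is a vector $c$ with $c_\emptyset=1$, $\|c\|_\theta\leq C$ and $(S(\zeta)c)_i=c_i$ for $|i|<N$. Put $\Phi_N=(P+\zeta)^{-1}Ec$. Then
$$
(\Phi_N,e_\emptyset)=1,\qquad(L+\zeta)\Phi_N=\sum_{|i|=N}\big(c-S(\zeta)c\big)_i\,e_i,
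$$
and elliptic estimates give $|\nabla^l\Phi_N|\leq C_lw$. The $L^4$ norms in (2) are $O((2\theta^4)^{N/4})$, which tends to zero.

It remains to prove $w\leq C\re^{-\gamma_1d(\cdot,x_N)}$, where $x_N=z^2_\emptyset$. The hubs with the half-balls removed are convex, and $g_N$ is as close to $\bar g$ as we wish if $\varepsilon$ was fixed small enough. We have $\theta=\varrho_2^{\gamma_2}$ and $\gamma_1<\gamma_2$, so \eqref{separation} gives $\theta^{|i|}\leq C\re^{-\gamma_1d(z_i^2,x_N)}$ in $\cM_N$. The points $z_i^1$, $z_i^2$ and the core of $X_i$ are within bounded distance of each other. Since $\gamma_1<s$, the bound now follows from \eqref{omega} and \eqref{nearest}.
\end{proof}

\section{Loss of Ricci pinching along NRF}

The tensors $\Phi_N$ are bounded in $L^4$. So the quadratic errors they create are bounded in $L^2$, where $L$ is positive. This keeps the flow close to its linearization. Put $l=n+2$.

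\begin{lemm}\label{shadow}
Let $g$ be a metric with $h_g=0$ which satisfies $B(k_0,v_0,\lambda_1)$. There are $z_0$ and $C$, depending only on $n,k_0,v_0,\lambda_1$, with the following property. Let $\Psi$ solve $\partial_t\Psi=-L_g\Psi$ on $[0,T]$, with $\|\Psi(t)\|_{W^{2l,4}}\leq z\leq z_0$. Then the NRF starting from $g+\Psi(0)$ exists on $[0,T]$, and
$$
\Big|\,2\sup|h_{g(t)}|-\sup|L\Psi-\cL_{\cB\Psi}g|\,\Big|\leq Cz^2 .
$$
\end{lemm}

\begin{proof}
The NRF differs by diffeomorphisms from the Ricci--DeTurck flow with background $g$. Write the latter as $g+\Psi+v$. Then
$$
\partial_tv+Lv=\mathcal N(\Psi+v),\qquad v(0)=0,
$$
where each term of $\mathcal N$ has at least two factors and at most two derivatives. This quasilinear parabolic equation can be solved in $H^l$ as long as $\|v\|_{H^l}$ stays small. Because $L\geq\lambda_1$ and the geometry is bounded, the norm $\|v\|_j=\|L^{j/2}v\|_{L^2}$ is equivalent to that of $H^j$. We have
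$$
\|\mathcal N(\Psi+v)\|_{l-1}\leq Cz^2+C(z+\|v\|_l)\|v\|_{l+1}.
$$
Indeed, in a term without $v$ we put two factors in $L^4$. In any other term we put the highest derivative of $v$ in $L^2$. The remaining factors are bounded by Sobolev embedding. Thus, while $z+\|v\|_l$ is small,
$$
\frac d{dt}\|v\|_l^2\leq-\|v\|_{l+1}^2+Cz^4\leq-\lambda_1\|v\|_l^2+Cz^4 .
$$
So $\|v\|_{C^2}\leq C\|v\|_l\leq Cz^2$ on $[0,T]$. The lemma now follows from \eqref{bianchi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For $\operatorname{Re}\zeta\geq0$, \eqref{bianchi} and the maximum principle give $m\sup|\cB\Phi_N|\leq\sup|\cB(L+\zeta)\Phi_N|$. By Theorem \ref{tree} and elliptic estimates, $\cB\Phi_N\to0$ in $C^1$.

For small $\eta>0$, the metric $g_0=g_N+\eta\operatorname{Re}\Phi_N$ is AH of regularity $C^2$. It satisfies $B(2k_0,v_0/2,\lambda_1/2)$ by Lemma \ref{C1}, and it has a uniform bound on $\nabla Rm$. Since $\gamma<\gamma_1$, it also satisfies $|h|+|\nabla h|\leq C\eta\,\re^{-\gamma d(\cdot,x_N)}$ for its own distance function. So the hypotheses of the theorem hold for all $N$, once $\eta$ is small in terms of $\epsilon$.

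For (1) take $\zeta=\mu$. Let $z_1$ be a small number, independent of $\epsilon$. Take $\eta<z_1$ and define $T$ by $\eta\re^{\mu T}=z_1$. Put $\Psi=\eta\,\re^{-tL}\Phi_N$, so that
$$
\Psi(t)-\eta\,\re^{\mu t}\Phi_N=-\eta\int_0^t\re^{\mu t'}\re^{-(t-t')L}(L+\mu)\Phi_N\,dt' .
$$
By bounded geometry, the norm of $\re^{-tL}$ on $W^{2l,4}$ is at most $C\re^{Ct}$, uniformly in $N$. So the right side tends to zero in $W^{2l,4}$ on $[0,T]$ as $N\to\infty$. For large $N$, Lemma \ref{shadow} gives
$$
2\sup|h_{g(T)}|\geq\tfrac12c\mu z_1-Cz_1^2 .
$$
For small $z_1$ the right side is a positive number $2\delta_0$ which does not depend on $\epsilon$.

For (2) take $\zeta=\sqrt{-1}\,\mu$ and pass to a smooth pointed limit $(\cM,g,x_0,\Phi)$ as $N\to\infty$. Then $g$ is Einstein and satisfies $B(k_0,v_0,\lambda_1)$. The tensor $\Phi$ satisfies the bounds in Theorem \ref{tree}(1), so it is nonzero. Moreover $(L+\zeta)\Phi=0$ and $\cB\Phi=0$. As before, $g+\eta\operatorname{Re}\Phi$ satisfies the hypotheses for small $\eta$. Put $\Psi=\eta\operatorname{Re}(\re^{\zeta t}\Phi)$. Since $\zeta$ is not real, $\Phi$ is not a complex multiple of a real tensor. So the periodic function $\sup|L\Psi(t)|$ is at least $c'\eta$, with $c'>0$. By Lemma \ref{shadow} the NRF exists for all time, and $2\sup|h_{g(t)}|\geq c'\eta-C\eta^2>0$.
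\end{proof}

\appendix
\section{Spectrum of the critical black hole}

We prove Proposition \ref{black hole}. The change of stability at $a_*$ is familiar in physics \cite{HP} \cite{Pr}. We need it for all modes and in all dimensions, and this is why the horizon is taken to be a projective space.

Put $k=n-2$, $y=r^{-2}$, $z=\mathsf M(a)r^{-m}$ and $U=V/r^2=1+y-z$. A tensor is called invariant if it is invariant under $O(2)\times O(k+1)$. Such a tensor $\psi$ is diagonal. We denote by $\dot a$ the variation of the radius of the horizon $\{r=a\}$ in the direction $\psi$.

\begin{lemm}\label{birkhoff}
Let $\psi\in L^2$ be invariant and satisfy $L_{g_a}\psi=\nu e_a$, where $\nu=0$ unless $a$ is near $a_*$. Then $\psi=\rho^m(A\cE+O(\rho))$ for a constant $A$, and
\begin{equation}\label{first law}
\nu\,\kappa(a)=\kappa'(a)\,\dot a .
\end{equation}
If $\dot a=0$, then $\psi=0$. If $\nu=0$ and $\psi\neq0$, then $A\neq0$.
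\end{lemm}

\begin{proof}
For large $r$ the equation is a system of ordinary differential equations with a regular singular point at $\rho=0$. Its exponents are $0$ and $m$ on $\cE$, and $\frac m2\pm\sqrt{m^2/4+2m}$ on the complement. The largest one exceeds $m+1$. This gives the expansion, with continuous dependence on $a$ and $\psi$.

Write an invariant metric as $ds^2+F^2d\vartheta^2+H^2g_{\mathbb{RP}^k}$, and let $h_s,h_\vartheta,h_H$ be the eigenvalues of $h$. The functions $\mathsf K=H'/F$ and $\mathsf m=H^{k-1}(1+H^2-H'^2)$ satisfy
$$
\mathsf K'=\frac H{kF}(h_\vartheta-h_s),\qquad\mathsf m'=H^kH'\Big(h_H-\frac{h_\vartheta-h_s}k\Big).
$$
At the horizon, $\mathsf K=\kappa(H)-\frac12Hh_H$ and $\mathsf m=\mathsf M(H)$. So for an invariant solution of $Dh=0$, the variations of these functions are the constants $\dot{\mathsf K}=\kappa'(a)\dot a$ and $\dot{\mathsf m}=\mathsf M'(a)\dot a$.

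By \eqref{bianchi}, $\cB e_a=0$, and so $\cB\psi=0$ by the maximum principle. Hence $\psi-\nu\partial_bg_{a,b}|_{b=0}$ solves $Dh=0$. Evaluating its $\dot{\mathsf K}$ at infinity gives \eqref{first law}.

Suppose that $\dot a=0$, so that $\nu=0$. The field $Y=(\dot H/H')\partial_s$ is smooth and tends to zero at infinity. The variation $\psi-\cL_Yg_a$ has $\dot H=\dot{\mathsf m}=\dot{\mathsf K}=0$, so it vanishes. Then $(m-\Delta)Y=\cB\psi=0$, whence $Y=0$ and $\psi=0$. Finally, if $\nu=A=0$, then $\dot{\mathsf m}=O(\rho)$, so $\dot a=0$.
\end{proof}

On pure trace tensors $L=-\Delta+2m$ is positive, so we turn to trace-free tensors. The sectional curvatures of $g_a$ are
$$
-1+\tfrac{k(k-1)}2z,\qquad-1-\tfrac{k-1}2z,\qquad-1+z
$$
on the planes tangent to $\RR^2$, the mixed planes, and the planes tangent to $\mathbb{RP}^k$. Let $\Theta$ be the unit tensor proportional to $\operatorname{diag}(k,k,-2,\dots,-2)$. It is an eigenvector of $2\mathring R$ with eigenvalue $2+(k+2)(k-1)z$. On its trace-free orthogonal complement, $2\mathring R\leq2+(k-1)z$.

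Write $\nabla^T$ for the derivative along the orbits. Kato's inequality in the radial direction, followed by the Hardy inequality of the positive function $r^{-\sigma}$, gives
\begin{equation}\label{hardy}
\int|\nabla u|^2\geq\int|\nabla^Tu|^2+\big(\sigma(m-\sigma)+\sigma(k-1-\sigma)y+\sigma^2z\big)|u|^2,
\end{equation}
because the bracket equals $-r^\sigma\Delta r^{-\sigma}$.

\begin{lemm}\label{invariant}
At $a=a_*$ we have $L\geq0$ on invariant tensors.
\end{lemm}

\begin{proof}
Let $a\geq1$, so that $U\leq2$ and $V'^2/(4V)\geq1/U\geq U/4$. For an invariant trace-free $u$,
$$
|\nabla^Tu|^2=2kU(u_s-u_H)^2+\frac{V'^2}{2V}(u_s-u_\vartheta)^2\geq cU|u|^2,\qquad c=c(n)>0 .
$$
Substituting $z=1+y-U$ in \eqref{hardy}, we get
$$
(Lu,u)\geq\int\big(m(\sigma-k)+(c+k^2+k-2-\sigma^2)U-Ca^{-2}\big)|u|^2 .
$$
With $\sigma$ slightly larger than $k$, this shows that $L$ is positive on invariant tensors for large $a$. The bottom of this part of the spectrum is continuous in $a$. If it is zero, it is an eigenvalue, since $L$ is Fredholm. By Lemma \ref{birkhoff} this cannot happen for $a>a_*$.
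\end{proof}

\begin{lemm}\label{noninvariant}
At $a=a_*$ we have $(Lu,u)>0$ for every nonzero $u\in H^1$ orthogonal to the invariant tensors.
\end{lemm}

\begin{proof}
We may assume that $u$ is trace-free. Write $u=f\Theta+v$ with $v\perp\Theta$. Then $f$ has mean zero on each orbit. At $a_*$ we have
$$
\kappa^2=k^2-1,\qquad z=\frac{2k}{k-1}\Big(\frac{k-1}{k+1}\,y\Big)^{(k+1)/2}\geq k(y-1),
$$
by convexity in $y$. In particular $U\leq2$.

For $k\geq3$, \eqref{hardy} with $\sigma=k$ bounds $(Lu,u)$ from below by
\begin{equation}\label{fiber}
\int|\nabla^Tu|^2-Df^2+(G-D)|v|^2,
\end{equation}
where $D=2(k-1)y-(k-2)U$ and $G=(k^2-1)z$. For $k=2$ we add Koiso's inequality $(Lu,u)\geq\int m|u|^2-\langle\mathring Ru,u\rangle$ \cite{Ko}. Then \eqref{fiber} is a lower bound for $2(Lu,u)$, with $D=4y-2U$ and $G=\frac92z$.

We show that each orbit contributes a nonnegative amount to \eqref{fiber}. This is clear where $D\leq0$, so let $D>0$. The tensor $\Theta$ is parallel along the circle. Its derivatives along an orthonormal frame of $\mathbb{RP}^k$ are mutually orthogonal, with squared length $\frac{k+2}kU$. Since $\langle\nabla u,\Theta\rangle=\nabla f-\langle v,\nabla\Theta\rangle$, we have for $0<t<1$
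$$
|\nabla^Tu|^2\geq|\nabla_{S^1}f|^2+t|\nabla_{\mathbb{RP}^k}f|^2-\frac t{1-t}\,\frac{k+2}k\,U|v|^2 .
$$
The first nonzero eigenvalues of the two factors of the orbit are $(k^2-1)y/U$ and $2(k+1)y$. Take $t=D/(2(k+1)y)$, which is less than $1$. It then suffices to check
\begin{equation}\label{two}
(k^2-1)y\geq UD,\qquad G\geq\Xi D,\quad\text{where }\ \Xi=1+\frac{(k+2)U}{k\,(2(k+1)y-D)} .
\end{equation}

Let $k\geq3$. The first inequality follows from $U\leq2$ and $D\leq2(k-1)y$. From $D>0$ we get $2(k+1)y-D\geq\frac{(k+1)(k-2)}{k-1}U$, so $\Xi\leq\frac{k-1}{k-2}$. Since $D=ky-(k-2)+(k-2)z$, the second inequality reduces to
$$
y-1+\tfrac2k\leq(k-2)z .
$$
For $k=3$ we have $z=\frac34y^2$, and this is $(3y-2)^2\geq0$. For $k\geq4$ we have $z\geq\frac12y^{(k+1)/2}$, and we may assume $y\geq\frac12$. Bernoulli's inequality then gives $y-1+\frac2k\leq\frac2ky^{k/2}\leq y^{(k+1)/2}\leq(k-2)z$.

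Let $k=2$, so that $z=4(y/3)^{3/2}$, $D=2(y-1)+2z$ and $\Xi=1+U/(y+U)$. The first inequality in \eqref{two} reads $2(z-1)^2\geq y(2y-3)$. It is trivial for $y\leq\frac32$. For $y\geq\frac32$, the tangent line at $\frac32$ gives $z-1\geq\sqrt2(y-\frac54)$, and $4(y-\frac54)^2>y(2y-3)$ for all $y$. For the second inequality there are two cases. If $z\geq1$, then $U\leq y$, so $\Xi\leq\frac32$, while $D\leq3z$. If $z<1$, then $y<1.2$, and $z\geq\frac34$ when $y\geq1$; hence $D\leq2.7z$. Also $D>0$ gives $U<2y$, so $\Xi\leq\frac53$. In both cases $\Xi D\leq\frac92z$.

Thus $(Lu,u)\geq0$. If equality holds, then $Lu=0$, and $u$ vanishes for large $r$, where $D<0$. By analyticity $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{black hole}]
By the three lemmas, $L\geq0$ at $a_*$, and its kernel is invariant and at most one-dimensional. Since $\kappa'(a_*)=0$, equation \eqref{first law} shows that $e_{a_*}$ is not in the range of $L$. By the Fredholm alternative, the kernel is spanned by a tensor $\psi$ with $(\psi,e_{a_*})=1$. So $P_{a_*}$ is nonnegative, Fredholm and injective. It therefore has a positive lower bound, and $\psi_{a_*}=\psi$.

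For $a$ near $a_*$ the lower bound persists. The tensor $\psi_a$ is invariant, depends continuously on $a$, and solves $L\psi_a=\nu(a)e_a$. Lemma \ref{birkhoff} gives (ii), and it shows that $\dot a\neq0$ for $\psi$. By \eqref{first law},
$$
\lim_{a\to a_*}\frac{\nu(a)}{a-a_*}=\frac{\kappa''(a_*)}{\kappa(a_*)}\,\dot a\neq0,
$$
which is (i).
\end{proof}

\begin{thebibliography}{BGIM}

\bibitem[An]{An} M. T. Anderson, {\it Einstein metrics with prescribed conformal infinity on 4-manifolds}, Geom. Funct. Anal. 18 (2008), 305--366.

\bibitem[BGIM]{BGIM} E. Bahuaud, C. Guenther, J. Isenberg and R. Mazzeo, {\it Convergence stability for Ricci flow on manifolds with bounded geometry}, arXiv:2303.04800.

\bibitem[Bam]{Bam} R. Bamler, {\it Stability of symmetric spaces of noncompact type under Ricci flow}, Geom. Funct. Anal. 25 (2015), 342--416.

\bibitem[Bi]{Bi} O. Biquard, {\it M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

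\bibitem[CZ]{CZ} B.-L. Chen and X.-P. Zhu, {\it Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Diff. Geom. 74 (2006), 119--154.

\bibitem[DST]{DST} E. B. Davies, B. Simon and M. Taylor, {\it $L^p$ spectral theory of Kleinian groups}, J. Funct. Anal. 78 (1988), 116--136.

\bibitem[De]{De} E. Delay, {\it Essential spectrum of the Lichnerowicz Laplacian on two tensors on asymptotically hyperbolic manifolds}, J. Geom. Phys. 43 (2002), 33--44.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\it Conformal invariants}, \'Elie Cartan et les math\'ematiques d'aujourd'hui, Ast\'erisque (1985), 95--116.

\bibitem[GL]{GL} C. R. Graham and J. M. Lee, {\it Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991), 186--225.

\bibitem[HJ]{HJ} U. Hamenst\"adt and F. J\"ackel, {\it Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, arXiv:2206.10438.

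\bibitem[HP]{HP} S. W. Hawking and D. N. Page, {\it Thermodynamics of black holes in anti-de Sitter space}, Comm. Math. Phys. 87 (1983), 577--588.

\bibitem[HJS]{HJS} X. Hu, D. Ji and Y. Shi, {\it Volume comparison of conformally compact manifolds with scalar curvature $R\geq-n(n-1)$}, Ann. Henri Poincar\'e 17 (2016), 953--977.

\bibitem[Ja]{Ja} F. J\"ackel, {\it Effective stability of negatively curved Einstein metrics in dimensions at least 4}, arXiv:2502.16692.

\bibitem[Ko]{Ko} N. Koiso, {\it Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978), 419--433.

\bibitem[KY]{KY} K. Kr\"oncke and L. Yudowitz, {\it Dynamical stability and instability of Poincar\'e--Einstein manifolds}, arXiv:2312.13011.

\bibitem[Lee]{Lee} J. M. Lee, {\it Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 864.

\bibitem[LY]{LY} H. Li and H. Yin, {\it On stability of the hyperbolic space form under the normalized Ricci flow}, Int. Math. Res. Not. (2010), no. 15, 2903--2924.

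\bibitem[MP]{MP} R. Mazzeo and F. Pacard, {\it Maskit combinations of Poincar\'e--Einstein metrics}, Adv. Math. 204 (2006), 379--412.

\bibitem[Pr]{Pr} T. Prestidge, {\it Dynamic and thermodynamic stability and negative modes in Schwarzschild--anti-de Sitter black holes}, Phys. Rev. D 61 (2000), 084002.

\bibitem[QSW]{QSW} J. Qing, Y. Shi and J. Wu, {\it Normalized Ricci flows and conformally compact Einstein metrics}, arXiv:1106.0372.

\bibitem[SSS]{SSS} O. C. Schn\"urer, F. Schulze and M. Simon, {\it Stability of hyperbolic space under Ricci flow}, arXiv:1003.2107.

\bibitem[Shi]{Shi} W.-X. Shi, {\it Deforming the metric on complete Riemannian manifolds}, J. Diff. Geom. 30 (1989), 223--301.

\bibitem[Ye]{Ye} R. Ye, {\it Ricci flow, Einstein metrics and space forms}, Trans. Amer. Math. Soc. 338 (1993), 871--896.

\end{thebibliography}
\end{document}
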